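# Effect of Impurity Clusters on Nucleation; Loss of Commensurability Pinning in a One-Dimensional Charge Density Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** One impurity is known to lower the threshold field of a one-dimensional commensurate charge density wave by a limited amount, at best to 0.725 of the clean value for fourfold commensurability. We study many impurities with the same phase Hamiltonian, at absolute zero and with overdamped dynamics. We prove that a finite cluster of impurities can make the whole chain slide at an arbitrarily small field. For randomly placed impurities with random phases, of any density $n>0$ and strength $v>0$, the threshold field and the entire velocity–field characteristic of the infinite chain are exactly independent of the commensurability potential. In the dilute limit the threshold is $nv(1+o(1))$, and therefore tends to zero.

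**Keywords:** nucleation, charge density wave (CDW), commensurability, impurity cluster, rare region, threshold field

## §1. Introduction

A metastable state usually decays first where the medium is least uniform. Langer's droplet theory [1] describes nucleation in a uniform medium, and one would like to know how far defects can change its predictions. The commensurate charge density wave (CDW) in an electric field is a convenient example. The lattice holds the phase in a periodic potential, and a nucleus is a pair of kinks.

Yumoto, Fukuyama and Matsukawa (YFM) [2] showed that one impurity can destabilize the static state below the clean threshold $\varepsilon_T$. For fourfold commensurability the lowest field so obtained is $0.725\,\varepsilon_T$, even for an infinitely strong impurity. They expected a dilute system to be governed by its best placed impurity. Later studies treated tunneling and thermal activation near one impurity [3, 4], and ref. 3 lists dissipation and a finite impurity density among the remaining problems.

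The competition between commensurability and disorder has also been studied in equilibrium [5, 6]. The work closest to ours on depinning is that of Besseling *et al.* [7]. In a related model of a vortex chain, they found that disorder eases nucleation and that commensurability ceases to matter when the disorder is strong.

In this paper we prove that, in the infinite CDW chain, commensurability drops out exactly, however weak and dilute the impurities are. Some clusters cancel the commensurability potential and nucleate kinks without end. Others hold the phase fixed. Both kinds build up a large strain around themselves, and a strongly strained CDW does not feel the lattice.

Several of our tools are known:

- The ordering of CDW configurations and the time-periodic sliding state are due to Middleton [8].
- Pinning was proved by patching upper solutions in ref. 9.
- The statistical tilt symmetry is that of ref. 10.
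- The generation of harmonics in §4 is the saturation method of control theory [11–13].
- Rare intervals play a similar role in the "hill and valley" condition of homogenization theory [14], and produce large strains in Coppersmith's argument [15].

In §2 we define the model, and in §3 we show how local solutions are connected. The two kinds of clusters are constructed in §4. In §5 we treat the strained region and obtain the result for a finite cluster. The threshold field and the velocity for random impurities are derived in §6 and §7. Section 8 contains the conclusion and discussion.

## §2. The Model

We use the dimensionless phase Hamiltonian of YFM, with impurities at the points $x_i$. The overdamped equation of motion is $R[\phi]=0$, where

$$R[\phi]=\partial_t\phi-\phi''-\varepsilon+f(\phi)+v\sum_i\sin(\chi_i+\phi)\,\delta(x-x_i).\tag{2.1}$$

Here $\varepsilon$ is the electric field and $v>0$ is the impurity strength. For $M$-fold commensurability, $f(\phi)=\sin(M\phi)/M$. We allow $f$ to be any trigonometric polynomial of period $2\pi$ without a constant term. The choice $f=0$ is the incommensurate model of Fukuyama, Lee and Rice [16, 17]. We write $\mu=\sum_i\delta(x-x_i)$.

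By *random impurities* we mean that the $x_i$ form a Poisson process of density $n$ and that the $\chi_i$ are independent and uniform on $[0,2\pi)$. This is the usual idealization of the rapidly varying phase $2k_{\rm F}X_i$. Averages over the impurities are denoted by $\mathbb E$.

The initial phase is any bounded continuous function. A solution is a continuous function satisfying the integral form of the equation, written with the heat kernel. One exists, as a limit of solutions with finitely many impurities, and our results hold for every solution. With probability one, a unit interval at distance $|x|$ contains $O(\ln|x|)$ impurities. The integral equation then gives

$$\phi(x,t)=O(\ln|x|)\qquad(|x|\to\infty),\tag{2.2}$$

uniformly on bounded time intervals.

We call $\psi$ an upper solution if $R[\psi]\ge0$ and a lower solution if $R[\psi]\le0$, in the weak sense. On a bounded interval, a lower solution stays below an upper one if it is so initially and at the two ends. An end at which both slopes vanish is also allowed. To verify this comparison principle, multiply the inequality for the difference $d$ by its positive part $d_+$ and integrate. The impurity terms are bounded by $d_+(x_i)^2\le\alpha\|d_+'\|_2^2+C_\alpha\|d_+\|_2^2$ with $\alpha$ small, and Gronwall's inequality applies.

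For $f=\sin(M\phi)/M$, the clean chain is pinned up to $\varepsilon_T=1/M$ and has velocity $(\varepsilon^2-\varepsilon_T^2)^{1/2}$ above it. Now take one impurity, with $M\ge2$ and $0\le\varepsilon\le\varepsilon_T$. At least one of the $M$ constants $\phi_j=[\arcsin(\varepsilon M)+2\pi j]/M$ has $\sin(\chi+\phi_j)\ge0$, because these sines sum to zero. That constant, plus any multiple of $2\pi$, is an upper solution. It bounds the phase for all time, as the same estimate with the weight $e^{-|x|}$ shows. With strong damping, the instability found by YFM therefore advances the phase only by a finite amount.

## §3. Connection of Local Solutions

We treat upper solutions ($\sigma=+1$) and lower solutions ($\sigma=-1$) together. Fix a speed $\omega\ge0$. A *piece* on an interval $[a,b]$ of length at least 2 is a function $\psi(x,t)$, together with a *profile* $\bar\psi(x)$, such that

$$\sigma R[\psi]\ge0,\qquad |\psi(x,t)-\omega t-\bar\psi(x)|\le7 .\tag{3.1}$$

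An upper piece may also jump upward at isolated times, where we take it to be right continuous. The *entrance slope* is $\bar\psi(a+1)-\bar\psi(a)$, and the *exit slope* is $\bar\psi(b)-\bar\psi(b-1)$. A piece remains a piece when a multiple of $2\pi$ is added.

An elementary piece is $\omega t+\beta(x)$, where

$$\beta''=-\sigma(\Lambda+v\mu),\qquad \Lambda=\omega+|\varepsilon|+\max|f| .\tag{3.2}$$

Suppose that $\psi_1$ ends and $\psi_2$ begins at the point $a$, and that

$$\sigma\,(\text{exit slope of }\psi_1-\text{entrance slope of }\psi_2)\ge40+\kappa,\tag{3.3}$$

where $\kappa=2\Lambda+v\mu([a-1,a+1])$. We connect the two by an elementary piece on $[a-1,a+1]$, which we call a *bridge*.

For $\sigma=-1$, choose $\beta(a-1)=\bar\psi_1(a-1)-8$ and $\beta(a)=\bar\psi_1(a)+8$. Shift $\psi_2$ by a multiple of $2\pi$ so that $\beta(a)-15<\bar\psi_2(a)\le\beta(a)-8$. By eq. (3.2), $\beta(a+1)-\beta(a)$ exceeds the exit slope of $\psi_1$ by at most $16+\kappa$. Then eq. (3.3) gives $\bar\psi_2(a+1)>\beta(a+1)+8$.

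At all times, the bridge is thus strictly above both pieces at $a$, strictly below $\psi_1$ at $a-1$, and strictly below $\psi_2$ at $a+1$. The two profiles differ by at most 7 at $a$. For $\sigma=+1$ the signs are reversed.

Suppose now that the line is covered by a chain of pieces satisfying eq. (3.3) at every junction. Suppose also that $\sigma\bar\psi(x)\ge|x|-\text{const}$ on all pieces and bridges. We claim that

$$\sup_{t\ge0}\ \sigma\,[\phi(x,t)-\omega t]<\infty\quad\text{for every }x.\tag{3.4}$$

After a common shift by a multiple of $2\pi$, the inequality $\sigma(\psi-\phi)\ge0$ holds at $t=0$ for all pieces and bridges. On a bounded time interval, eq. (2.2) guarantees it for all but finitely many of them. Consider the last time up to which it holds for all. At that time it is strict at the end points of each piece and bridge, by the strict ordering just obtained. It therefore persists at those end points for a while, and the comparison principle extends it to the interiors. Hence it never fails, and eq. (3.4) follows.

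For $\sigma=-1$ this argument uses only a lower bound on $\phi$. When $\omega>0$, it therefore also excludes every static solution that is bounded from below.

## §4. Nucleation in the Presence of a Cluster

Given $K>0$, we look for a *central piece* whose first and last unit cells contain no impurity and which satisfies

$$\sigma\times(\text{exit slope})\ge K,\qquad \sigma\times(\text{entrance slope})\le-K.\tag{4.1}$$

First we take $\sigma=-1$ and $0<\omega<\varepsilon$, and put $\gamma=(\varepsilon-\omega)/2$. We regard the static equation at the field $\gamma$ as an evolution of $(\phi,p=\phi')$ in $x$. Between impurities it is a *flight*, governed by $\phi''=f(\phi)-\gamma$. An impurity is a *kick* $p\to p+h(\phi)$, with $h=v\sin(\chi+\phi)$. For the moment impurities may coincide.

We call a trigonometric polynomial $h$ *attainable* if there is a sequence of finite clusters with the following properties:

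1. Their lengths tend to zero.
2. Their transfer maps tend to the kick $h$.
3. The phase inside the cluster tends to the incoming phase, uniformly in position.

The last two limits are in the $C^1$ norm with respect to the incoming $(\phi,p)$, on each set of bounded $p$.

In a finite succession of flights and attainable kicks, replace each kick by a late member of its sequence. By the chain rule, the transfer map and the intermediate phase converge in $C^1$ to those of the original succession. By a diagonal choice, we may therefore use attainable kicks in place of impurities when showing that another kick is attainable. In particular, sums of attainable functions are attainable.

Every first harmonic is attainable, since every complex number is a finite sum of numbers of modulus $v$.

Next suppose that all real multiples of $h$ are attainable. Apply the kick $\tau^{-1/2}h$, a flight of length $\tau$, and the kick $-\tau^{-1/2}h$. At a distance $y\le\tau$ into the flight, the phase is $\phi+y[p+\tau^{-1/2}h(\phi)]+O(\tau^2)$. The final slope is

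$$p+\tau^{-1/2}\Big[h(\phi)-h\big(\phi+\tau^{1/2}h(\phi)+O(\tau)\big)\Big]+O(\tau)=p-h(\phi)h'(\phi)+O(\tau^{1/2}).\tag{4.2}$$

These estimates also hold after one differentiation in $\phi$ or $p$. Hence $-hh'$ is attainable.

The choice $h=A\sin(k\phi+\theta)$ shows that all harmonics of order $2k$ are attainable if all those of order $k$ are. The choice $h=A\sin(k\phi+\theta)+\sin\phi$, with $k\ge2$, gives

$$-hh'=-\tfrac12A(k+1)\sin[(k+1)\phi+\theta]+(\text{harmonics of orders }k-1,\ 2,\ 2k).\tag{4.3}$$

If all orders up to $k$ are attainable, the last terms can be subtracted. By induction, every trigonometric polynomial without a constant term is attainable.

We use this to cancel $f$. Divide $[-\ell,\ell]$ into flights of length $\tau$, each followed by the kick $-\tau f$. One such step agrees with the flow of $\phi''=-\gamma$ up to $O(\tau^2)$ in $C^1$, for bounded $p$. The accumulated error is therefore $O(\tau)$. Fix a small $\tau$ and replace the kicks by clusters, shortening each flight by the length of the cluster inserted.

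Let $\psi(x,s)$ be the resulting static solution with the data $(s-\gamma\ell^2/2,\ \gamma\ell)$ at $x=-\ell$. If the approximations are close enough, then for all $x\in[-\ell,\ell]$ and all $s$,

$$|\psi-s+\gamma x^2/2|<1,\qquad \omega\,\partial_s\psi<\omega+\gamma,\qquad \psi'(\ell,s)<1-\gamma\ell .\tag{4.4}$$

These strict inequalities survive small changes of the positions and phases. We may thus take the impurities to be distinct and inside $(-\ell,\ell)$.

The function $\Psi(x,t)=\psi(x,\omega t)$ is a lower solution, because

$$R[\Psi]=\omega\,\partial_s\psi+\gamma-\varepsilon<0 .$$

We extend it over one empty unit cell on each side by

$$\Psi=\psi(\pm\ell,\omega t)-(\gamma\ell-1)y+\tfrac12y^2\max|f|,\qquad y=|x|-\ell\in[0,1].\tag{4.5}$$

In these cells $R[\Psi]<\omega+\gamma-\varepsilon<0$. At $x=\pm\ell$ the slope jumps upward, so $\Psi$ is still a lower solution. Its profile is obtained by replacing $\psi(x,\omega t)-\omega t$ with $-\gamma x^2/2$. Equation (4.1) holds when $\ell$ is large.

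Next we take $\sigma=+1$, with any $\omega\ge0$ and any real $\varepsilon$. Let $[-2,2]$ contain exactly $N$ impurities, all in $(0,\delta)$ and all with $|\chi_i-\pi/2|<\pi/6$. Define $B(x)$ by

$$B(0)=0,\qquad B'(0)=-Nv/4,\qquad B''=-\Lambda+\tfrac12v\mu .\tag{4.6}$$

For small $\delta$ we have $\sin(\chi_i+B(x_i))\ge1/2$, so $B$ is a static upper solution. Then $B+2\pi\lfloor\omega t/2\pi\rfloor$ is a piece with profile $B$. Its exit slope is at least $Nv/4-2\Lambda$, and its entrance slope is at most $-Nv/4+2\Lambda$. Equation (4.1) holds when $N$ is large.

In both cases the admissible arrangements form an open set of finite configurations in a fixed interval. For random impurities they therefore occur with positive probability.

## §5. Sliding in the Presence of a Large Strain

Outside the central piece we use blocks of integer length $L\ge2$. Consider a block $[0,L]$ with $N$ impurities. We first drop $f$ and $\varepsilon$, and pull the right end at a speed $u>0$:

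$$\partial_tw=w''-v\sum_i\sin(\chi_i+w)\,\delta(x-x_i),\qquad w'(0,t)=0,\quad w(L,t)=ut .\tag{5.1}$$

Define $w_\pm(x)$ by $w_\pm''=u\mp v\mu$ and $w_\pm'(0)=w_\pm(L)=0$. The functions $ut+w_-\le ut+w_+$ are a lower and an upper solution of eq. (5.1). The solution starting from $w_-$ stays between them. It is nondecreasing in $t$, by comparison with its time translates.

With $T=2\pi/u$, the translates $w(x,t+kT)-2\pi k$ of this solution increase with $k$ and are bounded. From now on $w$ denotes their limit. It solves eq. (5.1), with $\partial_tw\ge0$ and $w(x,t+T)=w(x,t)+2\pi$.

Let $\bar w$ be the time average of $w-ut$, and let $X(u)=\bar w'(L)$ be the mean pulling force. Then

$$|w-ut-\bar w|\le2\pi,\qquad |\bar w''-u|\le v\mu,\qquad |w'|\le uL+2vN .\tag{5.2}$$

The last bound follows from $w''\ge-v\mu$, $w'(0,t)=0$ and $w'(L,t)\le w_-'(L)$. Multiplying eq. (5.1) by $\partial_tw$ and integrating shows that $uX$ is the time average of $\int(\partial_tw)^2dx$, which is at least $Lu^2$. Hence

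$$uL\le X(u)\le uL+vN .\tag{5.3}$$

Let $S$ be the union of the middle thirds of the unit cells that contain no impurity. In such a cell, $\partial_tw$ is a nonnegative $T$-periodic solution of the heat equation with time average $u$. The parabolic Harnack inequality gives

$$\partial_tw\ge c(u)\quad\text{on }S,\tag{5.4}$$

where $0<c(u)\le u$ depends only on $u$.

For $u=0$, let $w_s$ be the static solution of the differential equation in (5.1) with $w_s(0)=s$ and $w_s'(0)=0$. We define

$$X(0)=\max_s w_s'(L),\tag{5.5}$$

take $w=\bar w$ to be a maximizer, and put $c(0)=0$. Equation (5.2) still holds.

We now restore the field and impose a slope $p$. Let $1\le\lambda\le2$ if $\sigma=+1$, and $\lambda=1$ if $\sigma=-1$. The pieces will have speed $\omega=\lambda u$. Fix a cutoff $N_0$, put $\eta=1/(L+N_0)$, and suppose that $N\le N_0$. Define $H(x)$ by

$$H(0)=0,\qquad H'(0)=p,\qquad H''=-\varepsilon-\sigma\eta(1+\mu)+(\lambda-1)c(u)\mathbf 1_S .\tag{5.6}$$

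Take $w$ and $X$ for the *shifted phases* $\chi_i+H(x_i)$, and put $W(x,t)=w(x,\lambda t)+H(x)$. If $R_0$ denotes the operator (2.1) with $f=0$, then

$$R_0[W]=(\lambda-1)\big[(\partial_tw)(x,\lambda t)-c(u)\mathbf 1_S\big]+\sigma\eta(1+\mu).$$

By eq. (5.4), $\sigma R_0[W]\ge\eta(1+\mu)$.

To restore $f$, let $\Gamma$ be periodic with $\Gamma''=f$, and put $\psi=W+\Gamma(W)/p^2$. The chain rule gives

$$\partial_t\psi-\psi''=\Big(1+\frac{\Gamma'(W)}{p^2}\Big)(\partial_tW-W'')-f(W)\,\frac{W'^2}{p^2}.\tag{5.7}$$

By eqs. (5.2) and (5.6), $W'-p$ is bounded uniformly over $p$ and over all blocks with $N\le N_0$. The last term is therefore $-f(\psi)+O(1/|p|)$, and

$$R[\psi]=\big(1+\Gamma'(W)/p^2\big)R_0[W]+O(1/|p|)\,(1+\mu).$$

Hence there is a constant $p_0$ such that $\psi$ is a piece with profile $\bar w+H$ whenever $|p|\ge p_0$. The slope of the profile goes from $p$ to $p+Y$, where

$$Y=X(u)-\varepsilon L+(\lambda-1)c(u)|S|-\sigma\eta(L+N).\tag{5.8}$$

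If $N>N_0$, we use instead the elementary piece (3.2) with $\beta'(0)=p$. For it, $Y=-\sigma(\Lambda L+vN)$.

In both cases $|\bar\psi''|\le C(1+\mu)$. The constant $C$ is independent of $L$, $N_0$ and $p$, and is bounded for bounded $u$. If $\nu$ is the number of impurities in the two end cells, the entrance and exit slopes thus lie within $C(1+\nu)$ of $p$ and $p+Y$, respectively.

Place blocks $k=1,2,\dots$ to the right of the central piece, and choose their slopes by

$$p_1=\sigma K-\sigma C_1(1+\nu_1),\qquad p_{k+1}=p_k+Y_k-\sigma C_1(1+\nu_k+\nu_{k+1}).\tag{5.9}$$

With $C_1=2C+40+2\Lambda+v$, eq. (3.3) holds at every junction. We do the same on the left by reflection.

It remains to arrange, on both sides, that

$$\sigma p_k\ge p_0\ \text{ for all }k,\qquad \lim_{k\to\infty}\sigma p_k/k>0 .\tag{5.10}$$

The first condition makes every block function a piece. Since $N_k=o(k)$, the second makes $\sigma\bar\psi$ grow like $k^2$, while the bridges deviate from it by only $O(k)$. Thus eq. (5.10) implies eq. (3.4).

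The simplest application has no impurities outside the central cluster. Take $\sigma=-1$ and $0<u<\varepsilon$. Then $X(u)=uL$, and the constant increment of the slopes satisfies

$$p_{k+1}-p_k\le(u-\varepsilon)L+1+C_1 .$$

This is negative for large $L$, and eq. (5.10) holds once $K\ge p_0+C_1$. We have proved the following.

**Result I.** *For every $f$, every $v>0$ and all $0<u<\varepsilon$, there is a finite cluster of impurities which, placed in a clean chain, forces*

$$\phi(x,t)\ge ut-C(x)\qquad\text{for all }x\text{ and all }t\ge0 .$$

*At this field the chain has no static configuration that is bounded from below.*

The second statement excludes the static states considered by YFM. A localized inhomogeneity can therefore lower the threshold, in their sense as well as for sustained sliding, below any positive value.

## §6. Threshold Field in the Presence of Random Impurities

For random impurities we define

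$$m_L(u)=\mathbb E\,X(u),\qquad F(u)=\liminf_{L\to\infty}\frac{m_L(u)}{L}.\tag{6.1}$$

These quantities depend on $n$ and $v$, but not on $f$ or $\varepsilon$.

Condition on all the positions $x_i$. The function $H$ of block $k$ is determined by these positions and by the phases in the earlier blocks. The shifted phases of block $k$ are therefore independent and uniform, and independent of the earlier phases. It follows that the pairs $(Y_k,\nu_k)$ are independent and identically distributed, with a law that does not depend on $K$. Here we define $Y_k$ by the formulas of §5 even if $|p_k|<p_0$.

We have $\mathbb E|S|=e^{-n}L/3$, $\mathbb E\nu=2n$ and $|Y|\le C(L+N)$. Suppose that some integer $L\ge2$ satisfies

$$\sigma\Big[m_L(u)-\varepsilon L+\tfrac13(\lambda-1)c(u)e^{-n}L\Big]>C_2\equiv C_1(1+4n)+2 .\tag{6.2}$$

For large $N_0$, the mean $\mathbb EY$ differs from the bracket by at most 2. By eq. (5.9) and the strong law of large numbers, $\sigma p_k/k$ then tends to a positive constant.

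In particular, $\inf_k(\sigma p_k-K)$ is finite with probability one, and its law does not depend on $K$. We can thus choose $K$ so large that eq. (5.10) holds with probability at least $1/2$ on each side.

For this $K$, the central piece of §4 occurs with positive probability. If $\sigma=-1$ we require $u>0$, and the remaining condition $u<\varepsilon$ follows from eqs. (5.3) and (6.2). The center and the two sides are independent, so the complete chain of pieces exists with positive probability. The impurities are ergodic under translation, so with probability one such a chain exists around some center. By §3,

$$\text{eq. (6.2)}\ \Longrightarrow\ \sup_{t\ge0}\sigma\,[\phi(x,t)-\lambda ut]<\infty\ \text{ for all }x,\text{ with probability one}.\tag{6.3}$$

We now show that the threshold is $\varepsilon_*=F(0)$. If $\varepsilon<\limsup_L m_L(0)/L$, eq. (6.2) holds with $\sigma=+1$ and $u=0$, because $C_2$ is independent of $L$. The phase at each point is then bounded from above in time.

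For the opposite case, compare the sliding solution $w(\cdot,t)$ with the static solution $w_s$ for $s=w(0,t)$. Their difference $d$ satisfies

$$d(0)=d'(0)=0,\qquad |d''|\le\partial_tw+v|d|\mu .$$

Each impurity multiplies the running maximum of $|d'|$ by at most $1+vL$. Hence $|d'(L)|\le(1+vL)^N\int\partial_tw\,dx$. Averaging over time and over the impurities, we obtain

$$m_L(u)\le m_L(0)+uL\,e^{nvL^2}.\tag{6.4}$$

If $\varepsilon>F(0)$, take $C_2$ uniform for $u\le1$ and choose $L$ with $m_L(0)-\varepsilon L<-C_2-1$. By eq. (6.4), eq. (6.2) then holds with $\sigma=-1$ for some $u>0$, and the CDW slides. The two cases cannot overlap, so $m_L(0)/L$ converges.

Finally we estimate $\varepsilon_*$. The bound $X(0)\le vN$ gives $\varepsilon_*\le nv$. For a lower bound we build a piecewise linear function $z$ on $[0,L]$, starting from zero value and zero slope. Let $r_i$ be the length of the gap before the $i$-th impurity. At the start of this gap we lower the slope by $y_i/r_i$, with $y_i\ge0$. At the impurity we add $v\sin(\chi_i+z)$ to the slope.

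Let $\theta_i$ be the value that $\chi_i+z(x_i)$ would take for $y_i=0$. The best choice of $y_i$ gives the net gain

$$G_i=\max_{y\ge0}\,\big[v\sin(\theta_i-y)-y/r_i\big].\tag{6.5}$$

The $\theta_i$ are independent and uniform modulo $2\pi$, and independent of the gaps. The $G_i$ are thus independent and identically distributed, with $|G_i|\le v$.

We claim that $z'(L)=\sum_{i\le N}G_i$ is at most $X(0)$. Choose $s$ so that $d=z-w_s$ has minimum zero on $[0,L]$. Then $d''\le vd\mu$ and $d'(0+)\le0$. At a zero of $d$ before $L$, the right derivative is at most zero. Since $d$ is nonnegative and concave up to the next impurity, it vanishes up to that impurity, and by induction up to $L$. In every case $d(L)=0$, so $d'(L)\le0$, which proves the claim.

The law of large numbers and the bound $|z'(L)|\le vN$ now give $\varepsilon_*\ge n\,\mathbb EG$. We have $G\ge v\sin\theta$, with strict inequality when $vr\cos\theta<-1$. Hence $\varepsilon_*>0$.

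Choosing $y\in[0,2\pi)$ with $\sin(\theta-y)=1$ shows that $v-G\le\min(2v,y/r)$, where $y$ is uniform. The average of this bound over $r$ is at most

$$ny\Big[1+\int_{ny/2v}^\infty \frac{e^{-q}}{q}\,dq\Big]\le ny\Big[1+\ln\Big(1+\frac{2v}{ny}\Big)\Big],$$

where we used $e^{-q}\le1/(1+q)$. The right side is concave in $y$, so its average is at most its value at $y=\pi$.

The function $-\phi$ satisfies an equation of the same class with the field $-\varepsilon$. For $\varepsilon\ge0$ this field is below $\varepsilon_*$, so $\phi(x,t)$ is bounded from below in time. Collecting these facts, we obtain the following.

**Result II.** *For random impurities with any $n,v>0$, the threshold field is*

$$\varepsilon_*=\lim_{L\to\infty}\frac1L\,\mathbb E\max_s w_s'(L),$$

*whatever the commensurability force $f$. With probability one, $\phi(x,t)$ is bounded in $t$ at every $x$ if $0\le\varepsilon<\varepsilon_*$, and $\liminf_{t\to\infty}\phi(x,t)/t>0$ if $\varepsilon>\varepsilon_*$. The threshold is positive, and*

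$$nv-\pi n^2\Big[1+\ln\Big(1+\frac{2v}{\pi n}\Big)\Big]\le\varepsilon_*\le nv .\tag{6.6}$$

For example, if $M=4$, $v=1$ and $n=0.01$, then $0.033\le\varepsilon_*/\varepsilon_T\le0.040$.

## §7. The Velocity in the Presence of Random Impurities

For $u>0$ and $1<\lambda\le2$, eq. (6.3) gives two implications, each with probability one:

$$\varepsilon>F(u)\ \Longrightarrow\ \liminf_{t\to\infty}\phi/t\ge u,\tag{7.1}$$

$$\varepsilon<F(u)+\tfrac13(\lambda-1)c(u)e^{-n}\ \Longrightarrow\ \limsup_{t\to\infty}\phi/t\le\lambda u.\tag{7.2}$$

For $\varepsilon\ge0$, define

$$U(\varepsilon)=\sup\{u>0:\ F(u)<\varepsilon\},\tag{7.3}$$

with $U=0$ if the set is empty. Equation (5.3) gives $u\le F(u)\le u+nv$, and hence $\varepsilon-nv\le U\le\varepsilon$.

By eq. (7.1), $\liminf\phi/t\ge U$. When $U=0$, this follows instead from the lower bound on $\phi$ in §6. If $u>U$, then $\varepsilon\le F(u)$, and eq. (7.2) applies for every $\lambda\in(1,2]$ because $c(u)>0$. Letting $\lambda\downarrow1$ and $u\downarrow U$ along sequences, we find that $\phi/t\to U$.

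The function $U$ is nondecreasing and left continuous by its definition. For fixed $u>U(\varepsilon)$ and $\lambda>1$, eq. (7.2) also applies at slightly larger fields, where it gives $U\le\lambda u$. Hence $U$ is right continuous as well. Together with Result II, this proves the following.

**Result III.** *For random impurities with any $n,v>0$, for every $f$ and every $\varepsilon\ge0$,*

$$\lim_{t\to\infty}\frac{\phi(x,t)}{t}=U(\varepsilon)\quad\text{for all }x,\text{ with probability one}.$$

*The function $U$ is independent of $f$ and of the initial state, and so equals the velocity of the incommensurate CDW. It is continuous and nondecreasing, vanishes exactly on $[0,\varepsilon_*]$, and satisfies $\varepsilon-nv\le U(\varepsilon)\le\varepsilon$.*

## §8. Conclusion and Discussion

The finite lower limit of the threshold field found by YFM is a property of a single impurity. A finite cluster, even of weak impurities, can push the threshold below any positive value and sustain the sliding against damping. An infinite random chain contains such clusters, and also clusters that anchor the phase. As a result, its threshold and its dc velocity are exactly those of the incommensurate chain.

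The dilute limit is therefore singular. At $n=0$ the threshold is $\varepsilon_T$. As $n\to0$, however, the threshold tends to zero and $U(\varepsilon)$ tends to the free velocity $\varepsilon$. The law $\varepsilon_*\simeq nv$ is familiar for strong pinning of an incommensurate CDW [17]. We have shown that it holds in the commensurate chain too, whatever the strength of the lattice potential. The one-impurity calculation of YFM is unaffected, but its extension to a dilute infinite chain, proposed in refs. 2 and 3, does not hold in this model.

Our statements take infinite length and infinite time at fixed $n$. The clusters of §4 are extremely rare, and we have not estimated the sample size or the waiting time needed to observe their effect. A short sample may well be governed by the single-impurity threshold. The proof also uses arbitrarily close impurities with independent phases, and arbitrarily large strains. In a real crystal these are limited by the lattice spacing and by phase slips [15]. The crossover with sample size, and the extension to coupled chains, remain open.
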